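# Linear cover times and the sharp exponent for ε-biased random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an ε-biased random walk, a controller chooses the next step with probability ε, and otherwise the step is uniform. For fixed ε we show that every graph with $m$ edges can be covered in expected time $O(\min\{m,t_{\rm hit}\})$, where $t_{\rm hit}$ is the maximum hitting time of the simple random walk. In particular, every bounded-degree graph has linear cover time. We also determine the exact exponent of the worst-case cover time of $n$-vertex graphs. Finally, we prove the amended Azar–Broder–Karlin–Linial–Phillips conjecture on stationary probabilities and find the optimal exponent there too.

## 1. Introduction

Throughout, $G=(V,E)$ is a connected simple graph with $n\ge2$ vertices, $m$ edges and maximum degree $\Delta$, and $0<\varepsilon<1$. At each step of the *ε-biased walk* [1], with probability $1-\varepsilon$ the walk moves to a uniformly random neighbour. With probability $\varepsilon$ a controller, who knows $G$ and the history, chooses the neighbour. Let $\mathrm{Cov}_\varepsilon(G)$ be the optimal expected time to visit every vertex, from the worst starting vertex.

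### Previous results

Haslegrave, Sauerwald and Sylvester [4, Theorem 3.2] proved
$$\mathrm{Cov}_\varepsilon(G)=O\Big(\frac{t_{\rm hit}}{\varepsilon}\log\frac{d_{\rm avg}\,t_{\rm rel}\log n}{d_{\min}}\Big),$$
where $t_{\rm rel}$ is the relaxation time and $d_{\rm avg},d_{\min}$ are the average and minimum degrees. The later results are as follows.

- Olesker-Taylor, Sauerwald and Sylvester [6] proved a linear bound for bounded-degree regular expanders and fixed ε. They asked whether it holds for all bounded-degree graphs.
- Bukh and Dubroff [2] proved the general bound $\varepsilon^{-1}\Delta n^{1+o(1)}$, and a linear bound for graphs of polynomial growth. They constructed graphs with cover time $\Omega(n^{2-100\varepsilon})$ and conjectured an upper bound $n^{2-c\varepsilon}$ for all graphs.
- Tung and Ueltzen [7] improved the general bound to $O(\varepsilon^{-1}\Delta n\log^3 n)$. To my knowledge this is the best previous bound in terms of $n$ and $\Delta$.

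Azar et al. [1] conjectured that a time-independent strategy can raise the stationary probability $p=\deg(v)/2m$ of any vertex $v$ to $p^{1-\varepsilon}$. They proved $p^{1-\Omega(\varepsilon)}$ for bounded-degree regular graphs. The conjecture fails at the centre of a star, so [4, Conjecture 4.2] amended it to $p^{1-\varepsilon+o(1)}$ as $p\to0$. The bound proved there is $p^{1-\varepsilon}/(16t_{\rm mix})$, where $t_{\rm mix}$ is the mixing time.

### New results

Define
$$\eta^*(\varepsilon)=\inf_{\rho>1}\frac{\ln\big((1+\varepsilon\rho)/(1-\varepsilon)\big)}{\ln\rho}.$$
Then $\varepsilon<\eta^*(\varepsilon)\le1$, with $\eta^*=1$ exactly when $\varepsilon\ge1/2$. As $\varepsilon\to0$, $\eta^*/\varepsilon$ tends to $3.59\ldots$, the root of $c\ln c=c+1$ (see Section 2).

**Theorem 1.** Let $0<\eta<\eta^*(\varepsilon)$. There is $C=C(\varepsilon,\eta)$ such that every $G$ satisfies:

- **(a)** $\mathrm{Cov}_\varepsilon(G)\le C\,n\,(m/n)^{1-\eta}$.
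- **(b)** $\mathrm{Cov}_\varepsilon(G)\le C\,n\,(t_{\rm hit}/n)^{1-\eta}$, provided $\eta\le1/2$.

For $\eta=\varepsilon$ one may take $C=O(\varepsilon^{-8})$. In addition, with an absolute constant:

- **(c)** $\mathrm{Cov}_\varepsilon(G)=O(\varepsilon^{-1}m\log^2n)$.

Part (a) answers the question of [6], even for bounded *average* degree. It also proves the conjecture of [2] for fixed ε and large $n$. Since $t_{\rm hit}\ge n-1$, part (b) removes the logarithm from the bound of [4] on every graph when ε is fixed, and saves a power of $t_{\rm hit}/n$. Part (c) improves [7] uniformly in ε.

The two-choice random walk can simulate the $1/\Delta$-biased walk [3, Proposition 1]. So it too has linear cover time on all bounded-degree graphs.

**Theorem 2.** Let $v\in V$ and $p=\deg(v)/2m$. A time-independent strategy can make the stationary probability of $v$

- **(a)** at least $4^{-\varepsilon}p^{1-\varepsilon}$;
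- **(b)** at least $c(\varepsilon,\eta)\,p^{1-\eta}$, with $c(\varepsilon,\eta)>0$, for any $0<\eta<\eta^*(\varepsilon)$.

Part (a) proves the amended conjecture. Part (b) gives the original conjecture whenever $p\le p_0(\varepsilon)$.

**Theorem 3.** Theorems 1(a) and 2(b) fail for every $\eta>\eta^*(\varepsilon)$. Moreover, for fixed ε,
$$\max_{|V(G)|=n}\mathrm{Cov}_\varepsilon(G)=n^{2-\eta^*(\varepsilon)+o(1)}.$$

The power $\varepsilon^{-8}$ is not optimised, and the endpoint $\eta=\eta^*$ is left open. The cover time bounds concern the optimal strategy, with no claim about computing it efficiently.

### Method and credit

We show that the optimal cost functions have small gradients in $L^r$ for some $r>1$. We then give each vertex a random time and, by integration by parts, express the cover time exactly in terms of those gradients. The three parts of Theorem 1 use three different distributions of times.

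The local inequality in Lemma 4 is a relative of the power-mean inequality in [4]. Weights decaying exponentially with distance are used in [2, 4, 6]. A multiscale distinction between large and small balls also appears in the covers of [2].

**Notation.** We write $d(\cdot,\cdot)$ for distance in $G$, $B(x,R)$ for a closed ball, $s_+=\max(s,0)$, and $|\nabla h(xy)|=|h(x)-h(y)|$. In Sections 2–6, constants in $O(\cdot)$ are absolute.

## 2. A gradient estimate

For $0<\eta<1$ let
$$\Lambda(\varepsilon,\eta)=\min_{\rho>0}\frac{1+\varepsilon\rho}{(1-\varepsilon)\rho^\eta}=\frac{\varepsilon^\eta}{(1-\varepsilon)\eta^\eta(1-\eta)^{1-\eta}}.$$
The minimised expression exceeds 1 when $\rho\le1$. By continuity, therefore, $\eta<\eta^*(\varepsilon)$ if and only if $\Lambda(\varepsilon,\eta)>1$. The stated properties of $\eta^*$ follow from its definition and from
$$\Lambda(\varepsilon,\varepsilon)=(1-\varepsilon)^{\varepsilon-2},\qquad \ln\Lambda(\varepsilon,c\varepsilon)=\varepsilon(1+c-c\ln c)+O_c(\varepsilon^2).$$

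Fix $0<\eta<\eta^*(\varepsilon)$. Choose $\delta\in(0,\varepsilon)$ and $\beta\in(0,1]$ with $\Lambda(\delta,\eta)\ge e^{2\beta}$. Put
$$k=\frac1\eta,\qquad r=\frac1{1-\eta},\qquad \mu=2^{-\eta/2},\qquad M=\frac1{\varepsilon-\delta},\qquad \Gamma=\frac{2M}\beta .$$
Note that $1-\mu\ge\eta/4$.

When $\eta=\varepsilon$ we take $\delta=3\varepsilon/4$ and $\beta=\varepsilon/5$, so that $\Gamma=40/\varepsilon^2$. This is valid because $\ln\Lambda(3\varepsilon/4,\varepsilon)\ge\varepsilon(\frac34+\ln\frac34)>2\varepsilon/5$.

For $A\subseteq V$, let $\Phi_A(x)$ be the infimum over strategies of the expected time to visit all of $V\setminus A$ from $x$, counting the visit at time 0. It is finite, since the controller can imitate the simple random walk. We have $\mathrm{Cov}_\varepsilon(G)=\max_x\Phi_\emptyset(x)$ and
$$\Phi_V=0,\qquad \Phi_A(x)=\Phi_{A\cup\{x\}}(x).\tag{1}$$
Taking one step and then starting afresh shows that $h=\Phi_A$ satisfies, at every vertex $x$,
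$$h(x)\le1+\frac{1-\varepsilon}{\deg x}\sum_{y\sim x}h(y)+\varepsilon\min_{y\sim x}h(y).\tag{2}$$

**Lemma 4.** Suppose $h$ satisfies (2) at every vertex.

- (i) $\sum_{e\in E}|\nabla h(e)|\le2m/\varepsilon$.
- (ii) If $b:V\to[0,\infty)$ satisfies $b(x)\le e^\beta b(y)$ whenever $x\sim y$, then
$$\sum_{xy\in E}\min\{b(x),b(y)\}\,|\nabla h(xy)|^r\le\Gamma^r\sum_x\deg(x)\,b(x).$$

*Proof.* Let $s(x)=\max_{y\sim x}(h(x)-h(y))_+$. Then
$$(1-\varepsilon)\sum_{y\sim x}(h(y)-h(x))\ge\deg(x)\,(\varepsilon s(x)-1).\tag{3}$$
This is (2) when $s(x)>0$, and is trivial otherwise. The left sides of (3) sum to zero over $x$, so $\sum_x\deg(x)s(x)\le2m/\varepsilon$. This gives (i).

For (ii), put
$$D^-(x)=\sum_{y\sim x}(h(x)-h(y))_+^r,\qquad D^+(x)=\sum_{y\sim x}(h(y)-h(x))_+^r.$$
We claim that
$$D^-(x)\le e^{-2\beta}D^+(x)+M^r\deg x.\tag{4}$$
This is clear if $s=s(x)\le M$. Suppose $s>M$, so that $\varepsilon s-1\ge\delta s$. Let $a=s^{-1}\sum_{y\sim x}(h(x)-h(y))_+$, and let $l$ be the number of neighbours with $h(y)>h(x)$. Then $a\ge1$, $\deg x\ge a+l$ and $D^-(x)\le as^r$. By (3), $l\ge1$.

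Hölder's inequality, (3), and the definition of $\Lambda$ with $\rho=l/a$ give
$$l^\eta D^+(x)^{1/r}\ge\sum_{y\sim x}(h(y)-h(x))_+\ge sa+\frac{\delta s(a+l)}{1-\delta}=s\,\frac{a+\delta l}{1-\delta}\ge\Lambda(\delta,\eta)\,s\,a^{1/r}l^\eta .$$
Hence $D^+(x)\ge e^{2\beta}D^-(x)$, proving (4).

Let $S=\sum_xb(x)D^-(x)$. This sum weights $|\nabla h(e)|^r$ by the value of $b$ at the end of $e$ where $h$ is larger. The sum $\sum_xb(x)D^+(x)$ uses the other end, so it is at most $e^\beta S$. By (4),
$$(1-e^{-\beta})S\le M^r\sum_x\deg(x)b(x).$$
Since $1-e^{-\beta}\ge\beta/2$, (ii) follows. ∎

## 3. An identity for the cover time

Fix a starting vertex $o$, and order $V$ with $o$ first. For each $v\ne o$, let $Q(v,\cdot)$ be a probability distribution on earlier vertices. Let $(X_v)_{v\ne o}$ be independent real random variables whose densities $f_v$ are either all Gaussian or all Lipschitz with compact support. Define
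$$T_o=0,\qquad T_v=\sum_wQ(v,w)T_w+X_v,\qquad \sigma_v=\frac{f_v'(X_v)}{f_v(X_v)},$$
$$h_t=\Phi_{\{x:\,T_x\le t\}},\qquad F_y=\int_{\mathbb R}\big(h_t(y)-\mathbf 1_{t<0}\,\Phi_\emptyset(y)\big)\,dt.$$
The integrand vanishes for $|t|>\max_x|T_x|$. Every $h_t$ satisfies (2), and $\mathbb E\sigma_v=0$.

**Lemma 5.**
$$\Phi_\emptyset(o)=\mathbb E\sum_{v\ne o}\sigma_v\sum_wQ(v,w)\,(F_v-F_w).$$

*Proof.* Regard $F_y$ as a function of $(T_x)_{x\in V}$. It is continuous and piecewise linear, hence Lipschitz. Where the coordinates are distinct,
$$\partial_xF_y=\Phi_A(y)-\Phi_{A\cup\{x\}}(y),\qquad\text{with }A=\{z:T_z<T_x\}.$$
By (1), $\partial_xF_x=0$ for every $x$, and $\sum_x\partial_xF_o$ telescopes to $\Phi_\emptyset(o)$. Therefore
$$\Phi_\emptyset(o)=\sum_{x\ne o}\partial_x(F_o-F_x).$$

The vector $(T_x)_{x\ne o}$ has density $f=\prod_vf_v\big(T_v-\sum_wQ(v,w)T_w\big)$. Almost everywhere, $\partial_xf=f\cdot\big(\sigma_x-\sum_vQ(v,x)\sigma_v\big)$. Taking expectations and integrating by parts gives
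$$\Phi_\emptyset(o)=\mathbb E\sum_{x\ne o}(F_x-F_o)\Big(\sigma_x-\sum_vQ(v,x)\sigma_v\Big).$$
Collect the coefficient of each $\sigma_v$, using $\sum_wQ(v,w)=1$. ∎

We mostly use multiples of independent variables $\xi_v$ with density $\frac{k+1}2(1-|s|)^k$ on $[-1,1]$. Put $Y_v=k/(1-|\xi_v|)$. If $X_v=c\,\xi_v$ with $c>0$, then
$$|\sigma_v|=Y_v/c,\qquad \mathbb EY_v^k=(k+1)k^k\le(2k)^k.\tag{5}$$

If all $|T_x|\le L$ for a constant $L$, we may replace $F_y$ in Lemma 5 by $\int_{-L}^Lh_t(y)\,dt$. The difference is deterministic, and $\mathbb E\sigma_v=0$.

## 4. Proof of Theorem 1(b) and (c)

### Part (b)

Let $W\subseteq V$ with $|W|\ge2$. For distinct $v,w\in W$, let $c_W(v,w)$ be $\deg v$ times the probability that the simple random walk from $v$ makes its first positive-time visit to $W$ at $w$. By reversibility, $c_W$ is symmetric. We use two standard facts about electrical networks [5, Chapter 2].

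First, $\deg v$ times the probability of reaching $w$ before returning to $v$ equals $1/R_{\rm eff}(v,w)$. The commute time identity gives $2mR_{\rm eff}(v,w)\le2t_{\rm hit}$. Hence
$$\sum_{w\in W\setminus\{v\}}c_W(v,w)\ge m/t_{\rm hit}.\tag{6}$$

Second, every $g:V\to\mathbb R$ satisfies
$$\sum_{\{v,w\}\subseteq W}c_W(v,w)(g(v)-g(w))^2\le\sum_e|\nabla g(e)|^2.$$
Indeed, the left side is the energy of the harmonic extension of $g|_W$, which minimises energy among all extensions.

Since $\eta\le1/2$, we have $r\le2$, and the same inequality holds for $r$th powers:
$$\sum_{\{v,w\}\subseteq W}c_W(v,w)|h(v)-h(w)|^r\le\sum_e|\nabla h(e)|^r.\tag{7}$$
To see this for $r<2$, add the quadratic inequalities for $g=\cos(sh)$ and $g=\sin(sh)$ and integrate against $s^{-1-r}ds$. This works because $\int_0^\infty(1-\cos(sa))s^{-1-r}ds$ is a positive constant times $|a|^r$.

Put $W_0=V$. While $W_q\ne\{o\}$, take a bipartition of $W_q$ with maximum $c_{W_q}$-weight across it. Every vertex sends at least half its weight across. Choose a side containing at least half of $W_q\setminus\{o\}$, and delete its vertices other than $o$ to obtain $W_{q+1}$. Thus $|W_q\setminus\{o\}|\le n2^{-q}$.

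For each deleted $v$, let $Q(v,\cdot)$ be proportional to $c_{W_q}(v,\cdot)$ on $W_{q+1}$, and let $X_v=\mu^q\xi_v$. By (6), $Q(v,w)\le(2t_{\rm hit}/m)\,c_{W_q}(v,w)$. By (7) and Lemma 4(ii) with $b=1$,
$$\sum_{v\in W_q\setminus W_{q+1}}\sum_wQ(v,w)|h_t(v)-h_t(w)|^r\le4\Gamma^rt_{\rm hit}.$$

All $|T_x|$ are at most $L=1/(1-\mu)$. By (5) and Hölder's inequality, the vertices of $W_q\setminus W_{q+1}$ contribute at most
$$\mu^{-q}\cdot2L\cdot2k\,(n2^{-q})^\eta\cdot\Gamma\,(4t_{\rm hit})^{1-\eta}$$
to the sum in Lemma 5. Since $2^{-q\eta}=\mu^{2q}$, summing over $q$ gives
$$\Phi_\emptyset(o)=O(\Gamma\eta^{-3})\,n^\eta t_{\rm hit}^{1-\eta}.$$
For $\eta=\varepsilon$ the constant is $O(\varepsilon^{-5})$. ∎

### Binomial links

From now on, $Q(v,\cdot)$ is a point mass at a *parent* $\hat v$. The *links* $v\to\hat v$ form a tree on $V$ rooted at $o$, which need not be a subgraph of $G$. Each link has a *route* $P_v$, a path in $G$ from $v$ to $\hat v$.

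We use the standard binomial tree. Let $z_0,\dots,z_N$ be distinct vertices of a subtree $S$ of $G$, listed in order of first visit by a depth-first traversal of $S$ from $z_0$. If $2^q$ is the largest power of two dividing $j\ge1$, give $z_j$ the parent $z_{j-2^q}$. Route this link in $S$, and say it has *type* $q$. Then:

- Types strictly increase along any chain of links to $z_0$.
- At most $N2^{-q}$ links have type $q$.
- Every edge lies on at most two routes of type $q$. Indeed, these routes are contained in disjoint portions of the traversal, which uses each edge twice.

### Part (c)

Use binomial links on all of $V$ in a spanning tree $S$, with $z_0=o$. Let the $X_v$ be standard Gaussian, so $\sigma_v=-X_v$. Orient the edges of $S$. Expanding along routes gives
$$\sum_v\sigma_v(F_v-F_{\hat v})=\sum_{xy\in E(S)}\theta_{xy}(F_x-F_y).$$
Each $\theta_e$, and each $T_x$, is a signed sum of $O(\log n)$ distinct $X_v$. The Gaussian tail bound and a union bound show that $\mathbb E\max_e\theta_e^2$ and $\mathbb E\max_xT_x^2$ are $O(\log^2n)$.

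By Lemma 4(i), $\sum_{xy\in E}|F_x-F_y|\le(8m/\varepsilon)\max_x|T_x|$. Lemma 5 and Cauchy–Schwarz now give $\Phi_\emptyset(o)=O(\varepsilon^{-1}m\log^2n)$. ∎

## 5. A tree adapted to the graph

For part (a), we use binomial links where many vertices lie close together. The remaining clusters are linked towards nearby clusters of larger scale. Each link gets a weight, which will determine the spread of the random times below it.

Set $K=400$ and $R_i=100^{i+1}\lceil7/\beta\rceil$ for $i\ge-1$. Then
$$K^{i+1}e^{-\beta R_{i-1}}\le\tfrac12\qquad(i\ge0).\tag{8}$$
For $i,q\ge0$, set
$$\alpha=\frac\beta4,\qquad a_{i,q}=\frac\alpha2(1-\mu)^2\mu^{i+q},\qquad \alpha_i=\sum_{q\ge0}a_{i,q}.$$
Thus $\sum_i\alpha_i=\alpha/2$.

### Nets

Put $U_0=V$. Call $u\in U_i\setminus\{o\}$ *lonely at level $i$* if
$$|B(u,26R_i)\cap U_i|\le K\quad\text{and}\quad|B(u,26R_i)|\le K^{i+1}.\tag{9}$$
Let $C_i$ consist of the other vertices of $U_i$, including $o$. Let $U_{i+1}$ be a maximal subset of $C_i$ that contains $o$ and has all pairwise distances greater than $52R_i$.

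Write $N_i=|U_i\setminus\{o\}|$. The balls of radius $26R_i$ about the points of $U_{i+1}\setminus\{o\}$ are disjoint, and each violates (9). Hence $N_{i+1}\le N_i/K+n/K^{i+1}$. It follows that $N_i\le(i+1)nK^{-i}\le n200^{-i}$, so
$$N_iR_i\le nR_02^{-i}.\tag{10}$$

For each $i$, fix a breadth-first spanning forest of $G$ with root set $U_{i+1}$. For $u\in C_i$, let $c_i(u)$ be the root of its tree. By maximality of $U_{i+1}$, the depth of $u$ is at most $52R_i$.

For $x\in V$, put $x^{(0)}=x$, and put $x^{(i+1)}=c_i(x^{(i)})$ as long as $x^{(i)}\in C_i$. Let $V_i$ be the set of $x$ for which $x^{(i)}$ is defined. These sets decrease with $i$, and $U_i\subseteq V_i$ and $C_i\subseteq V_{i+1}$. If $x\in V_i$, then $x^{(l)}\in V_i$ for all $l\le i$, and
$$d(x,x^{(i)})\le53R_{i-1}.\tag{11}$$

### Links

Let $\mathcal F_0$ be the forest on $V$ with no links. For $i\ge1$, obtain $\mathcal F_i$ from $\mathcal F_{i-1}$ by adding the following links.

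1. For each $w\in U_i$, link the set $c_{i-1}^{-1}(w)$ to $z_0=w$ by binomial links in the breadth-first tree of $w$. A link of type $q$ gets weight $a_{i-1,q}$.

2. *Select* each tree of $\mathcal F_{i-1}$ that contains a vertex within distance $12R_{i-1}$ of $V_i$ and whose root $u$ is lonely at some level $l\le i-1$. For such a tree, let $z\in V_i$ be nearest to $u$.
   - If $d(u,z)\le12R_l$, put $\hat u=z^{(l)}$. This is a *direct link*.
   - Otherwise, let $\hat u$ be the vertex at distance $3R_l$ from $u$ on a shortest path to $z$. This is a *jump link*.

   In both cases the route is a shortest path and the weight is $a_{l,0}$.

Because types increase along a chain, binomial links lead from any $u\in C_l$ to $c_l(u)$ with total weight at most $\alpha_l$.

Call a tree of $\mathcal F_i$ *active* if its root is in $U_i$. Let $\pi_i(y)$ be the root of $y$ in $\mathcal F_i$, and let $\ell_i(y)$ be the total weight of the links from $y$ to $\pi_i(y)$.

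**Lemma 6.** For every $i\ge0$:

- (a) $\mathcal F_i$ is a forest in which every vertex of $U_i$ is a root. Each inactive tree has a root that is lonely at some level $l<i$, and it equals an active tree of $\mathcal F_l$.
- (b) Every $y$ with $d(y,V_i)\le12R_{i-1}$ lies in an active tree.
- (c) If $y$ lies in an active tree, then $d(y,\pi_i(y))\le R_i$ and $\ell_i(y)\le\alpha\,d(y,V_i)+2\sum_{s<i}\alpha_s$.
- (d) If $j\le i$, $u\in U_j$ and $d(u,V_i)\le12R_j$, then $\ell_i(u)\le\alpha$.

*Proof.* We prove (a)–(c) by induction. The case $i=0$ is trivial.

Let $i\ge1$. Each tree of $\mathcal F_{i-1}$ has a *level* $l\le i-1$: either its root is lonely at level $l$, or its root is in $C_{i-1}$ and $l=i-1$. It is an active tree of $\mathcal F_l$. So each of its vertices is within distance $R_l$ of the root, and has weight at most $\alpha R_l+2\sum_{s<l}\alpha_s$ to the root.

Call the tree *involved* if it is selected or its root is in $C_{i-1}$. Write $D(y)=d(y,V_i)$. Every $y$ with $D(y)\le12R_{i-1}$ lies in an involved tree. Every $y$ in an involved tree has $D(y)\le14R_{i-1}$.

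Follow parents from a vertex $y$ in an involved tree with root $u$ and level $l$. Suppose first that $u$ receives a jump link, to $y'$. Then $D(y')=D(u)-3R_l$. Since $D(u)\le12R_{i-1}+R_l$, the vertex $y'$ also lies in an involved tree. Since $D(u)\le D(y)+R_l$, we have $D(y)-D(y')\ge2R_l$. Consequently
$$d(y,y')\le4R_l\le2\big(D(y)-D(y')\big),$$
and the weight from $y$ to $y'$ is at most $\alpha R_l+\alpha\le\alpha(D(y)-D(y'))$.

After finitely many such moves, possibly none, we reach a vertex $y^*$ in an involved tree whose root receives no jump link. We have $d(y,y^*)\le28R_{i-1}$, and the weight used so far is at most $\alpha(D(y)-D(y^*))$.

Now let $u$ and $l$ denote the root and level of this last tree. If $u\in C_{i-1}$, put $z=u$. Otherwise $u$ has a direct link to $z^{(l)}$, where $z\in V_i$ and $d(u,z)\le12R_l$. In either case binomial links continue from $z^{(l)}$ to $z^{(i)}\in U_i$. By (11),
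$$d(y,z^{(i)})\le(28+1+12+53)R_{i-1}\le R_i.$$
As $V_i\subseteq V_l$, the weight from $y^*$ to $z^{(i)}$ is at most
$$\Big(\alpha\,d(y^*,V_l)+2\sum_{s<l}\alpha_s\Big)+\alpha_l+\sum_{l\le s<i}\alpha_s\le\alpha D(y^*)+2\sum_{s<i}\alpha_s.$$

Thus every vertex of an involved tree leads to $U_i$ and satisfies (c). All new links begin and end in involved trees, since binomial and direct links end in $V_i$. So no cycle is created and all other trees are unchanged. This proves (a)–(c).

For (d), we show $\ell_i(u)\le2\sum_{j\le s<i}\alpha_s$ by downward induction on $j$. This is trivial for $j=i$. If $j<i$, then $d(u,V_{j+1})\le12R_j$. So either $u\in C_j$, or $u$ receives a direct link at stage $j+1$. In both cases $u'=\pi_{j+1}(u)$ lies in $U_{j+1}$ and is reached with weight at most $2\alpha_j$. By (c), $d(u',V_i)\le R_{j+1}+12R_j\le12R_{j+1}$, so the induction hypothesis applies to $u'$. ∎

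By (10) and Lemma 6(b), for large $i$ the forest $\mathcal F_i$ is a single tree rooted at $o$. This is the tree we use.

## 6. Proof of Theorem 1(a)

Let $a_v$ be the weight of the link $v\to\hat v$. Let $\ell(v)$ be the total weight from $v$ to $o$, and put $\omega_v=e^{-\ell(v)}$. In Lemma 5 take
$$X_v=(\omega_{\hat v}-\omega_v)\,\xi_v.$$
Define
$$I_v=[T_v-\omega_v,\,T_v+\omega_v],\qquad \chi_v(t)=\omega_v^{-1}\mathbf 1\{|t-T_v|\le3\omega_v\},$$
so that $\int\chi_v=6$. If $w$ is $u$ or an ancestor of $u$, then $|T_u-T_w|\le\omega_w-\omega_u$. Hence
$$I_u\subseteq I_w,\qquad \chi_u\le e^{\ell(u)-\ell(w)}\chi_w.\tag{12}$$

For $j\ge0$ and $t\in\mathbb R$, put
$$b_{j,t}(x)=\max_{u\in U_j}\ \chi_u(t)\,e^{-\beta(d(x,u)-3R_j)_+}.$$
This is an admissible weight in Lemma 4(ii). The purpose of the construction in Section 5 is the following bound.

**Lemma 7.** For every outcome, every $j$ and every $x$, we have $\int b_{j,t}(x)\,dt\le16K$.

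*Proof.* Fix the outcome and $j$. Let $Z(x)\in(0,\infty)$ denote the integral, and choose $x$ to maximise it.

Define the *rank* of a vertex $y$ to be the $i$ for which $y^{(i)}$ is lonely at level $i$. If there is none, take any $i\ge j$ so large that $U_i=\{o\}$ and $K^{i+1}\ge n$. In either case $y\in V_i$, and $y^{(i)}$ satisfies (9). Vertices of $U_j$ have rank at least $j$.

*Step 1: discarding distant points.* Suppose $i\ge0$ satisfies $|B(x,R_{i-1})|\le K^{i+1}$. Consider $u\in U_j$ with $d(x,u)\ge3R_j+R_{i-1}$. Let $y$ be the vertex at distance $R_{i-1}$ from $x$ on a shortest path to $u$. The term of $u$ in $b_{j,t}(x)$ is at most $e^{-\beta R_{i-1}}b_{j,t}(y)$.

By (8) and the choice of $x$, the maximum of all these terms has integral at most $Z(x)/2$. Therefore
$$Z(x)\le2\int\max_{\substack{u\in U_j\\ d(x,u)<3R_j+R_{i-1}}}\chi_u(t)\,e^{-\beta(d(x,u)-3R_j)_+}\,dt,\tag{13}$$
where an empty maximum is zero.

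*Step 2: $d(x,U_j)\le4R_j$.* Let $i$ be the rank of $x$. If $i\ge j$, the claim follows from (11). If $i<j$, then $B(x,R_{i-1})\subseteq B(x^{(i)},26R_i)$, so (13) holds. Since $Z(x)>0$, the maximum in (13) is nonempty, which gives the claim.

*Step 3: bounding the nearby terms.* Choose $z\in U_j$ with $d(x,z)\le4R_j$, and now let $i\ge j$ be the rank of $z$. Since $B(x,R_{i-1})\subseteq B(z^{(i)},26R_i)$, inequality (13) holds for this $i$.

Every $u$ occurring in (13) has $d(u,z)\le7R_j+R_{i-1}$. It lies in an active tree of $\mathcal F_i$: trivially if $i=j$, and by Lemma 6(b) if $i>j$. By Lemma 6(c) and (11), its root $\pi_i(u)$ lies in $U_i\cap B(z^{(i)},26R_i)$. By (9), there are at most $K$ possible roots.

Put $s=(d(x,u)-3R_j)_+$. If $d(u,z)\le12R_j$, Lemma 6(d) gives $\ell_i(u)\le\alpha$. Otherwise $s\ge d(u,z)-7R_j\ge d(u,z)/4$, and Lemma 6(c) gives $\ell_i(u)\le\alpha+4\alpha s=\alpha+\beta s$.

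In both cases (12) yields $\chi_ue^{-\beta s}\le e^\alpha\chi_{\pi_i(u)}$. Hence $Z(x)\le2\cdot6Ke^{1/4}\le16K$. ∎

We now group the links into *families*, at most three for each index $(i,q)$:

- the binomial links of type $q$ added at stage $i+1$;
- for $q=0$, the direct links from vertices lonely at level $i$;
- for $q=0$, the jump links from vertices lonely at level $i$.

Every link in a family with index $(i,q)$ has weight $a_{i,q}$. We identify a link with its starting vertex.

**Lemma 8.** In a family $\mathcal W$ with index $(i,q)$, the routes have total length at most $104\,nR_02^{-i-q}$, and every edge lies on at most $K$ of them. Moreover, there is $j$ such that
$$\omega_{\hat v}^{-1}\mathbf 1\{t\in I_{\hat v}\}\le2\,b_{j,t}(x)\qquad\text{for all }v\in\mathcal W,\ x\in V(P_v),\ t\in\mathbb R.\tag{14}$$

*Proof.* A binomial family has at most $N_i2^{-q}$ routes, each of length at most $104R_i$. It uses each edge at most twice, because the breadth-first trees are disjoint.

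A direct or jump family has at most $N_i$ routes, each of length at most $13R_i$ by (11). If two of these routes meet, their lonely starting vertices are within distance $26R_i$. So by (9), at most $K$ of them contain any given edge. With (10), this proves the first two assertions.

For a binomial or direct link, $\hat v\in C_i$. Put $w=c_i(\hat v)\in U_{i+1}$. The route lies within distance $65R_i\le3R_{i+1}$ of $w$, and (12) gives $\chi_{\hat v}\le e^{\alpha_i}\chi_w\le2\chi_w$. So (14) holds with $j=i+1$.

For a jump link, the route lies in $B(v,3R_i)$, and $v\in U_i$. Also $\omega_v\le\omega_{\hat v}\le2\omega_v$. Thus $t\in I_{\hat v}$ implies $|t-T_v|\le2\omega_{\hat v}-\omega_v\le3\omega_v$. The left side of (14) is therefore at most $\chi_v(t)$, and (14) holds with $j=i$. ∎

**Completion of the proof.** All the times lie in $I_o=[-1,1]$, so Lemma 5 gives
$$\Phi_\emptyset(o)=\sum_{v\ne o}\int_{-1}^1\mathbb E\big[\sigma_v\,(h_t(v)-h_t(\hat v))\big]\,dt.$$

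Changing $\xi_v$ does not change $I_{\hat v}$. It moves only the times of $v$ and its descendants, and these stay in $I_{\hat v}$ by (12). Hence $\mathbf 1\{t\notin I_{\hat v}\}\,h_t$ does not depend on $\xi_v$. Since $\sigma_v$ is a mean-zero function of $\xi_v$, the event $t\notin I_{\hat v}$ contributes nothing.

Using (5) and $\omega_{\hat v}-\omega_v\ge a_v\omega_{\hat v}/2$, we obtain
$$\Phi_\emptyset(o)\le\sum_{v\ne o}\frac2{a_v}\,\mathbb E\int\frac{\mathbf 1\{t\in I_{\hat v}\}}{\omega_{\hat v}}\sum_{e\in P_v}Y_v\,|\nabla h_t(e)|\,dt.$$

By Hölder's inequality, a family $\mathcal W$ with index $(i,q)$ contributes at most $(2/a_{i,q})\,S_1^\eta S_2^{1-\eta}$, where $S_1$ and $S_2$ are as follows. By (5) and Lemma 8,
$$S_1:=\mathbb E\int\sum_{v\in\mathcal W}\frac{\mathbf 1\{t\in I_{\hat v}\}}{\omega_{\hat v}}\sum_{e\in P_v}Y_v^k\,dt\le208\,(2k)^k\,nR_02^{-i-q}.$$
By Lemmas 8, 4(ii) and 7, in that order,
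$$\begin{aligned}S_2&:=\mathbb E\int\sum_{v\in\mathcal W}\frac{\mathbf 1\{t\in I_{\hat v}\}}{\omega_{\hat v}}\sum_{e\in P_v}|\nabla h_t(e)|^r\,dt\\&\le2K\,\mathbb E\int\sum_{xy\in E}\min\{b_{j,t}(x),b_{j,t}(y)\}\,|\nabla h_t(xy)|^r\,dt\\&\le2K\Gamma^r\,\mathbb E\sum_x\deg(x)\int b_{j,t}(x)\,dt\ \le\ 64K^2\Gamma^rm.\end{aligned}$$

The family therefore contributes $O(k\Gamma R_0^\eta)\,n^\eta m^{1-\eta}\,\mu^{2(i+q)}/a_{i,q}$. Finally,
$$\sum_{i,q\ge0}\frac{\mu^{2(i+q)}}{a_{i,q}}=\frac2{\alpha(1-\mu)^4}=O(\beta^{-1}\eta^{-4}),$$
and $R_0=O(1/\beta)$. Hence
$$\Phi_\emptyset(o)=O\big(\Gamma\beta^{-1-\eta}\eta^{-5}\big)\,n^\eta m^{1-\eta}.$$
The starting vertex $o$ was arbitrary, so this proves Theorem 1(a). For $\eta=\varepsilon$ we have $\Gamma=40/\varepsilon^2$ and $\beta=\varepsilon/5$, so the constant is $O(\varepsilon^{-8})$. ∎

## 7. Proof of Theorem 2

**Part (a).** We seek $b:V\to[0,1]$ with $b(v)=1$ and
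$$b(x)=\frac{1-\varepsilon}{\deg x}\sum_{y\sim x}\max\{b(x),b(y)\}\qquad(x\ne v).\tag{15}$$
The right side is a contraction in the supremum norm, so a solution exists. It is positive because $G$ is connected.

Give each edge $xy$ the conductance $w_{xy}=\max\{b(x),b(y)\}$. By (15), the weighted walk moves from $x\ne v$ to each neighbour with probability at least $(1-\varepsilon)/\deg x$. From $v$ it moves uniformly. It is therefore an ε-biased walk with a time-independent strategy. Its stationary probability at $v$ is $\deg(v)/(2\sum_ew_e)$.

Rewrite (15) as
$$\varepsilon\deg(x)\,b(x)=(1-\varepsilon)\sum_{y\sim x}(b(y)-b(x))_+.$$
Here take $k=1/\varepsilon$. Multiply by $b(x)^{k-1}$, and use the inequality $s^{k-1}(t-s)_+\le\frac1k(1-\frac1k)^{k-1}t^k$ for $s,t\ge0$. This gives
$$\deg(x)\,b(x)^k\le(1-\varepsilon)^k\sum_{y\sim x}b(y)^k\le\frac12\sum_{y\sim x}b(y)^k.$$

Let $S=\sum_x\deg(x)b(x)^k$. Summing over $x\ne v$ gives $S-\deg v\le S/2$. Hence $\sum_ew_e^k\le S\le2\deg v$. By Hölder's inequality,
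$$\sum_ew_e\le(2\deg v)^\varepsilon m^{1-\varepsilon}=m(4p)^\varepsilon.$$
So the stationary probability of $v$ is at least $p(4p)^{-\varepsilon}$.

**Part (b).** The function $h=\Phi_{V\setminus\{v\}}$ is the optimal hitting time of $v$. It is attained by a time-independent strategy ([1]; see also [4, Section 2]). Use this strategy, and step uniformly from $v$. By Jensen's inequality and Lemma 4(ii) with $b=1$, the mean return time to $v$ is
$$1+\frac1{\deg v}\sum_{y\sim v}h(y)\le1+\Big(\frac{2m\Gamma^r}{\deg v}\Big)^{1/r}\le(1+\Gamma)\,p^{-(1-\eta)}.$$
The stationary probability of $v$ is the reciprocal of the mean return time. ∎

## 8. Proof of Theorem 3

The upper bound on the maximum follows from Theorem 1(a) and $m\le n^2$. For $\eta>1$, both Theorems 1(a) and 2(b) fail on large complete graphs. Since always $\mathrm{Cov}_\varepsilon(G)\ge n-1$, this settles the case $\eta^*=1$.

It remains to treat $\eta^*<\eta\le1$. We use a layered graph, as does the lower bound in [2]. By the definition of $\eta^*$, there is $\rho>1$ such that
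$$\frac{(1-\varepsilon)\rho}{1+\varepsilon\rho}=\rho^\gamma\qquad\text{with }\gamma>1-\eta.$$

Put $d_i=\lceil\rho^i\rceil$. Given large $n$, let $J$ be maximal with $(J+1)d_J\le n$, and put $N=\lfloor n/(J+1)\rfloor$. Both $n$ and $N$ are $\rho^{J+o(J)}$.

Take copies $L_0,\dots,L_J$ of $\mathbb Z_N$. For $1\le i\le J$, join $x\in L_{i-1}$ to $x,x+1,\dots,x+d_i-1\in L_i$. Attach the at most $J$ remaining vertices as leaves to $L_J$. This graph is simple and connected, and $m=\Theta(N\rho^J)$.

For $1\le i<J$, under any strategy, a step from $L_i$ goes to $L_{i+1}$ with probability at least
$$f_i=\frac{(1-\varepsilon)d_{i+1}}{d_i+d_{i+1}},$$
and $f_i/(1-f_i)\to\rho^\gamma$ as $i\to\infty$. Define $\tau_J=1$ and $\tau_i=(1+f_i\tau_{i+1})/(1-f_i)$. Let $H$ equal $\tau_1+\dots+\tau_i$ on $L_i$, and give the extra leaves the same value as $L_J$.

Outside $L_0$, one step decreases $H$ by at most 1 in expectation, whatever the strategy. By optional stopping, the expected time to reach $L_0$ from $L_1$ is at least
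$$\tau_1\ge\prod_{i=1}^{J-1}\frac{f_i}{1-f_i}=\rho^{\gamma J+o(J)}.$$

After each of its first $N-1$ visits to a new vertex of $L_0$, the walk steps to $L_1$ and must return to $L_0$. Therefore
$$\mathrm{Cov}_\varepsilon(G)\ge(N-1)\tau_1\ge n^{1+\gamma+o(1)}.$$
Since $1+\gamma>2-\eta$, Theorem 1(a) fails for this $\eta$. Letting $\eta\downarrow\eta^*$ gives the lower bound on the maximum.

Finally, replace $L_0$ by a single vertex $v$ adjacent to all of $L_1$. This only increases $f_1$. Now $p=\Theta(\rho^{-J})$, while the mean return time to $v$ is at least $\rho^{\gamma J+o(J)}$ under every strategy. So the stationary probability of $v$ is at most $p^{\gamma+o(1)}=o(p^{1-\eta})$, and Theorem 2(b) fails for this $\eta$. ∎

## References

1. Y. Azar, A. Z. Broder, A. R. Karlin, N. Linial, S. Phillips. Biased random walks. *Combinatorica* 16 (1996), 1–18.
2. B. Bukh, Q. Dubroff. Faster random walks via infrequent steering. arXiv:2605.18712 (2026).
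3. A. Georgakopoulos, J. Haslegrave, T. Sauerwald, J. Sylvester. Choice and bias in random walks. *ITCS 2020*, LIPIcs 151, 76:1–76:19.
4. J. Haslegrave, T. Sauerwald, J. Sylvester. Time dependent biased random walks. *ACM Transactions on Algorithms* 18(2) (2022). arXiv:2006.02475.
5. R. Lyons, Y. Peres. *Probability on Trees and Networks*. Cambridge University Press, 2016.
6. S. Olesker-Taylor, T. Sauerwald, J. Sylvester. Time-biased random walks and robustness of expanders. arXiv:2412.13109 (2024).
7. N. Tung, R. Ueltzen. On efficient graph covers and steered random walks. arXiv:2607.25016 (2026).
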